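\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ana}{\mathbf{\Sigma}^1_1}
\newcommand{\sh}{\mathbf{\Sigma}^1_2}
\newcommand{\cosht}{\mathbf{\Pi}^1_2}
\newcommand{\gdelta}{\mathbf{G}_\delta}
\newcommand{\fsigma}{\mathbf{F}_\sigma}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\ellentuck}{[\omega]^\omega}
\newcommand{\finite}{[\omega]^{<\omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Complexity of Ramsey positive sets via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sabok's theorem that the codes for Ramsey
  positive analytic sets form a $\sh$-complete set. The reduction is
  read off from the normal form of a $\sh$ set and is verified by
  compactness alone. It requires neither a previously known
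  $\sh$-complete set nor a theorem that turns measurable reductions
  into continuous ones.
\end{abstract}

\maketitle

\section{Introduction}

Infinite-dimensional Ramsey theory studies subsets of $\ellentuck$ by
means of the Ellentuck neighborhoods
$$[\sigma,s]=\{b\in\ellentuck:\ \sigma\subseteq b\subseteq\sigma\cup s\},$$
where $\sigma$ is finite, $s$ is infinite and all elements of $\sigma$
lie below $\min s$. A set $A\subseteq\ellentuck$ is \textit{Ramsey
measurable} if every $[\sigma,s]$ has a refinement $[\sigma,a]$, with
$a\in[s]^\omega$, which lies inside $A$ or misses $A$. It is
\textit{Ramsey null} if the refinement can always be chosen to miss
$A$, and \textit{Ramsey positive} otherwise. Borel sets are Ramsey
measurable by a theorem of Galvin and Prikry \cite{galvin:prikry}, and
analytic sets by a theorem of Silver \cite{silver}. Ellentuck
\cite{ellentuck} identified Ramsey measurability with the Baire
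property in the topology generated by the sets $[\sigma,s]$.

The Ramsey null sets form the $\sigma$-ideal of the Mathias forcing.
In connection with the theories developed in \cite{ikegami} and
\cite{zapletal}, Ikegami, Pawlikowski and Zapletal asked if this ideal
is \textit{ZFC-correct}, that is, if the transitive models of some
finite fragment of ZFC are always right about which analytic sets
belong to it. Sabok \cite{sabok} obtained a negative answer by
computing the exact complexity of the ideal.

\begin{theorem}[Sabok]\label{main}
  Let $U\subseteq\cantor\times\ellentuck$ be a good universal analytic
  set, or a good universal $\gdelta$ set. Then
  $$\{c\in\cantor:\ U_c\mbox{ is Ramsey positive}\}$$
  is $\sh$-complete with respect to continuous reductions.
\end{theorem}

The proof of hardness in \cite{sabok} has three steps. It starts from
the theorem of Becker, Kahane and Louveau \cite[Theorem 3.1]{bkl} that
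a certain family of compact sets is $\sh$-complete. It reduces that
family to the positive codes by a map which is measurable with respect
to the $\sigma$-algebra generated by the analytic sets. Finally, using
$\Sigma^1_2$ uniformization and the recursion theorem, it shows that
hardness under the maps in question implies hardness under continuous
ones. Pawlikowski \cite{pawlikowski} later proved a stronger form of
this last step. One can also approach hardness through the
$\cosht$-completeness of tallness for $\fsigma$ ideals
\cite{grebik:hrusak}, which again rests on \cite{bkl}. Wang's
extension to other Ramsey spaces \cite{wang} takes Sabok's theorem as
its starting point.

In this paper the three steps are replaced with one definition. A
$\sh$ statement has the form $\exists y\,\forall z\ (x,y,z)\notin F$
with $F$ closed. We let an infinite set of integers name $y$ as a
limit and bound $z$ by its rate of growth. Thinning the set keeps $y$
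fixed and brings any given $z$ under the bound, while the bound makes
the search for $z$ compact. This gives hardness with no use of Ramsey
theory, forcing or effective descriptive set theory. We also prove
that the set of positive codes is $\sh$, using only the two textbook
theorems stated in Section \ref{notation}.

The devices we use are known. Expressing a $\sh$ condition by the
choice of a subsequence goes back to Becker \cite{becker} and to
\cite{bkl}. Bounding a branch of a tree by a sparse set is due to
Solovay \cite{solovay}, and is also used by Todor\v cevi\'c and
Vidny\'anszky \cite{todorcevic:vidnyanszky}. The closest construction
is that of Greb\'ik and Vidny\'anszky \cite{grebik:vidnyanszky}. To
produce a tall $\fsigma$ ideal without a Borel selector, they fix a
closed subset of $\cantor\times\baire$ with full projection and
consider the subsets of a branch $y$ which bound a point of the
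section at $y$. Our set $D$ below is a parametrized variant of theirs,
and it is closed for the same reason. What we add is the observation
that this construction, applied to an arbitrary closed set, proves the
hardness in Theorem \ref{main} outright. For the upper bound we follow
the plan of \cite{sabok}, which is to look for a continuous choice of
witnesses, but we replace the appeal to idealized forcing with a
standard fusion.

\section{Notation}\label{notation}

We identify $b\in\ellentuck$ with its increasing enumeration
$b(0)<b(1)<\dots$, and topological terms refer to the resulting
topology of $\ellentuck$ as a subspace of $\baire$. For $m\in\omega$
we have $b\cap m=\{n\in b:n<m\}$ and
$b\setminus m=\{n\in b:n\geq m\}$. The section of a set
$A\subseteq X\times Y$ at $x\in X$ is denoted by $A_x$.

A subset of a Polish space is \textit{$\sh$-hard} if every $\sh$
subset of a zero-dimensional Polish space is a continuous preimage of
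it, and \textit{$\sh$-complete} if in addition it is $\sh$. Every
zero-dimensional Polish space embeds in $\cantor$ as a $\gdelta$ set,
so it suffices to test hardness on subsets of $\cantor$.

As in \cite{sabok}, the sets in a pointclass $\mathcal A$ are coded by
a \textit{good} universal $\mathcal A$-set
$U\subseteq\cantor\times\ellentuck$, in the sense of
\cite[3H.1]{moschovakis}. All we use of goodness is that for every
$A\subseteq\cantor\times\ellentuck$ in $\mathcal A$ there is a
continuous $r:\cantor\rightarrow\cantor$ with $A_x=U_{r(x)}$ for all
$x$.

We write $\sigma(\ana)$ for the $\sigma$-algebra generated by the
analytic sets. The following two classical results are used only in
Section \ref{completeness}.
\begin{itemize}
\item \textit{The Silver theorem} (\cite{silver}, \cite{ellentuck}).
  Every subset of $\ellentuck$ in $\sigma(\ana)$ is Ramsey measurable.
  In particular, a Ramsey positive analytic set contains some
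  $[\sigma,s]$.
\item \textit{The Jankov--von Neumann theorem} \cite[Theorem
  18.1]{kechris}. If $X$ and $Y$ are Polish and $B\subseteq X\times Y$
  is analytic, then $B$ contains the graph of a
  $\sigma(\ana)$-measurable function defined on the projection of $B$
  to $X$.
\end{itemize}

\section{Hardness}

This section contains the reduction, which we state without reference
to codes.

\begin{theorem}\label{hard}
  For every $\sh$ set $P\subseteq\cantor$ there is a $\gdelta$ set
  $G\subseteq\cantor\times\ellentuck$ such that
  \begin{itemize}
  \item[(i)] if $x\in P$, then $[a]^\omega\subseteq G_x$ for some
    $a\in\ellentuck$,
  \item[(ii)] if $x\notin P$, then $G_x$ is Ramsey null.
  \end{itemize}
\end{theorem}

Given $U$ as in Theorem \ref{main}, take a continuous $r$ with
$G_x=U_{r(x)}$. Then $x\in P$ if and only if $U_{r(x)}$ is Ramsey
positive, so the set of positive codes is $\sh$-hard. This already
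refutes ZFC-correctness. If the ideal were correct, then $U_c$ would
be positive exactly when all countable transitive models of the
relevant fragment which contain $c$ say so, and that is a $\cosht$
condition.

\begin{proof}[Proof of Theorem \ref{hard}]
  The set $P$ is the projection of a coanalytic subset of
  $\cantor\times\cantor$, so there is a closed set
  $F\subseteq\cantor\times\cantor\times\baire$ such that
  $$x\in P\quad\mbox{iff}\quad\exists y\in\cantor\ \forall z\in\baire\ \
  (y,z)\notin F_x.$$
  Fix a dense sequence $\langle q_n:n<\omega\rangle$ in $\cantor$. Say
  that $b\in\ellentuck$ \textit{captures} a pair
  $(y,z)\in\cantor\times\baire$ if for every $k<\omega$
  \begin{equation}\label{capture}
    q_{b(k)}\restriction k=y\restriction k\quad\mbox{and}\quad
    z(k)\leq b(k).\tag{$*$}
  \end{equation}
  In this case $\lim_{n\in b}q_n=y$. Moreover, every infinite subset
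  of $b$ captures $(y,z)$ as well, because its $k$-th element is
  $b(j)$ for some $j\geq k$. Put
  \begin{align*}
    D&=\{(x,b):\ b\mbox{ captures some }(y,z)\in F_x\},\\
    G&=\{(x,b):\ \forall m<\omega\ \ (x,b\setminus m)\notin D\}.
  \end{align*}
  The maps $b\mapsto b\setminus m$ are continuous, so the next lemma
  shows that $G$ is $\gdelta$.

  \begin{lemma}
    The set $D$ is closed in $\cantor\times\ellentuck$.
  \end{lemma}

  \begin{proof}
    Let $(x_i,b_i)\rightarrow(x,b)$, where $b_i$ captures
    $(y_i,z_i)\in F_{x_i}$. For each $k$ we have
    $z_i(k)\leq b_i(k)=b(k)$ for all large $i$. Hence the pairs
    $(y_i,z_i)$ lie in a compact set, and we may assume that they
    converge to some $(y,z)$. Both $F$ and the conditions
    (\ref{capture}) are closed, so $(y,z)\in F_x$ and $b$ captures
    $(y,z)$.
  \end{proof}

  (i) Let $x\in P$ and pick $y$ such that $(y,z)\notin F_x$ for all
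  $z$. As $\cantor$ has no isolated points, there is $a\in\ellentuck$
  with $\lim_{n\in a}q_n=y$. An infinite subset of $a$ can only
  capture pairs whose first coordinate is $y$, so it is not in $D_x$.
  Therefore $[a]^\omega\subseteq G_x$.

  (ii) Let $x\notin P$ and let $[\sigma,s]$ be given. By compactness,
  a subsequence of $\langle q_n:n\in s\rangle$ converges to some $y$.
  Since $x\notin P$, there is $z$ with $(y,z)\in F_x$. Choosing
  $a(0)<a(1)<\dots$ far enough along this subsequence, we get
  $a\in[s]^\omega$ which captures $(y,z)$. If $b\in[\sigma,a]$, then
  $b\setminus a(0)$ is an infinite subset of $a$, so it captures
  $(y,z)$ and belongs to $D_x$. Thus $[\sigma,a]\cap G_x=\emptyset$.
\end{proof}

\begin{remark}
  In \cite[Section 3]{sabok} a $\gdelta$ set is coded by a sequence of
  \textit{pruned} trees whose branches make up its complement. Our
  reduction can be made continuous for these codes too. Let $T^m_x$
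  consist of the finite increasing sequences $\tau$ for which there
  are $x'$ extending $x\restriction|\tau|$ and $b$ extending $\tau$
  with $(x',b\setminus m)\in D$. This tree depends continuously on
  $x$, and since $D$ is closed, its branches are the sets $b$ with
  $b\setminus m\in D_x$. Make it pruned by adding, for each node
  $\tau$, all initial segments of
  $\tau^\smallfrown\langle l,l+1,l+2,\dots\rangle$, where $l$ is the
  least natural number above all entries of $\tau$. This operation is
  continuous, and every new branch is a cofinite set. Removing
  cofinite sets from $G_x$ preserves (ii), and it preserves (i)
  because $a$ can be taken coinfinite.
\end{remark}

\section{Completeness}\label{completeness}

To finish the proof of Theorem \ref{main}, it remains to establish the
upper bound.

\begin{theorem}\label{upper}
  If $U\subseteq\cantor\times\ellentuck$ is analytic, then the set of
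  all $c$ for which $U_c$ is Ramsey positive is $\sh$.
\end{theorem}

For Borel $U$ this is clear from the formula
$\exists[\sigma,s]\ \forall b\in[\sigma,s]\ b\in U_c$. For analytic
$U$ the clause $b\in U_c$ hides one more quantifier, which we remove
by computing a witness from $b$. Given $a,b\in\ellentuck$ and
$g:\omega\times\finite\rightarrow2$, define $w(a,g,b)\in\cantor$ by
$$w(a,g,b)(k)=g(k,\,b\cap a(k)).$$
The function $w$ is continuous. The lemma below is a form of the
well-known pure decision property of the Mathias forcing
(cf.\ \cite{mathias}).

\begin{lemma}\label{fusion}
  If $f:[\sigma,s]\rightarrow\cantor$ is $\sigma(\ana)$-measurable,
  then there are $a\in[s]^\omega$ and $g$ such that $f(b)=w(a,g,b)$
  for all $b\in[\sigma,a]$.
\end{lemma}

\begin{proof}
  We choose infinite sets
  $s\supseteq s_0\supseteq s_1\supseteq\dots$ and put $a(k)=\min s_k$.
  At stage $k$ start with $s_{k-1}\setminus\{a(k-1)\}$, or with $s$ if
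  $k=0$. Applying the Silver theorem $2^k$ times, shrink this set to
  $s_k$ so that for each $\tau\subseteq\{a(0),\dots,a(k-1)\}$ the
  function $b\mapsto f(b)(k)$ is constant on $[\sigma\cup\tau,s_k]$.
  Let $g(k,\sigma\cup\tau)$ be its value. Set $g=0$ at all other
  arguments.

  If $b\in[\sigma,a]$ and $k<\omega$, then $b\cap a(k)=\sigma\cup\tau$
  for one of the sets $\tau$ treated at stage $k$, and
  $b\in[\sigma\cup\tau,s_k]$. Hence $f(b)(k)=g(k,b\cap a(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
  Write $U$ as the projection of a Borel set
  $B\subseteq\cantor\times\ellentuck\times\cantor$. We claim that
  $U_c$ is Ramsey positive if and only if
  \begin{equation}\label{formula}
    \exists[\sigma,a]\ \exists g\ \forall b\in[\sigma,a]\quad
    (c,b,w(a,g,b))\in B.\tag{$**$}
  \end{equation}
  If (\ref{formula}) holds, then $[\sigma,a]\subseteq U_c$, so $U_c$
  is positive. Conversely, a positive $U_c$ contains some
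  $[\sigma,s]$. The Jankov--von Neumann theorem gives a
  $\sigma(\ana)$-measurable $f:[\sigma,s]\rightarrow\cantor$ with
  $(c,b,f(b))\in B$ for all $b\in[\sigma,s]$, and Lemma \ref{fusion}
  yields (\ref{formula}).

  The relations $b\in[\sigma,a]$ and $(c,b,w(a,g,b))\in B$ are Borel,
  so (\ref{formula}) is a $\sh$ condition on $c$. This proves Theorem
  \ref{upper}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
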